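\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\square$\vskip 5mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newcommand{\fp}{{\bf F}_p}
\newcommand{\zz}{{\bf Z}}
\newcommand{\af}{{\bf A}}
\newcommand{\oo}{{\cal O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\res}{{\rm res}}
\newcommand{\pf}{{\rm perf}}
\begin{document}
\begin{center}
{\Large\bf Homotopy invariance of K-theory for products of regular
rings and Stein algebras in characteristic $p$.}\\
\vskip 4mm
{}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
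\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}
A ring $A$ is called K-regular if the maps
$$K_n(A)\to K_n(A[t_1,\dots,t_m])$$
are bijective for all $n\in\zz$ and $m\ge 0$. For $n=0$ and $n=1$ this
is the stable form of Serre's problem and of Suslin's theorem on
elementary matrices, with parameters in $A$. Regular Noetherian rings
are K-regular \cite{Q}. The proof uses the abelian category of finitely
generated modules, so it does not apply to most rings of functions, and
it gives no control of the way a trivialization depends on the
parameters. Among non-Noetherian rings, K-regularity is known for rings
of continuous functions \cite{CT}, \cite{Ao}, for valuation rings
\cite{KM}, \cite{KST} and for smooth algebras over perfect rings
\cite{AMM}. These results leave open the case of global analytic
functions and the case of infinite products of regular rings. The
latter asks whether the complexity of a trivialization can be bounded
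independently of the complexity of the coefficients.

We settle both cases in characteristic $p$, assuming that the degree of
the Frobenius map is bounded. They follow from a single statement
(Theorem \ref{main}): {\em an $\fp$-algebra whose Frobenius endomorphism
is finite locally free is K-regular}. For Noetherian rings with finite
Frobenius this hypothesis is equivalent to regularity \cite{Ku}. We make
no assumption of coherence or of finite dimension. In particular the ring of
functions on a smooth rigid Stein space of any dimension, over a field
$K$ with $[K:K^p]<\infty$, is K-regular. The theorem also says something
about ordinary polynomials. Consider an idempotent or invertible matrix
over $\fp[x_1,\dots,x_n,t_1,\dots,t_m]$ of given size and given degree
in $t$. It can be stably reduced to its value at $t=0$ by matrices whose
number and degree in $t$ do not depend on its degree in $x$, and whose
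degree in $x$ is linear in it. The effective forms of the Quillen-Suslin
theorem, such as \cite{CC}, need no stabilization and hold in any
characteristic, but they bound all degrees by a power of the total
degree. Our argument does not work in characteristic zero, and we prove
nothing about complex Stein manifolds or smooth functions.

The closest earlier result is the theorem of Antieau, Mathew and Morrow
\cite{AMM} mentioned above, which we use for perfect rings. Our rings
need not be filtered colimits of theirs (Example \ref{ex}). To pass from
perfect rings to the general case we show by a transfer argument that
the symbol of a $p$-basis annihilates the Nil-groups, and then we cancel
this symbol. The cancellation uses operations on Nil-groups which are
due to Stienstra \cite{St} and Weibel \cite{W}. The idea that
differential forms relate Nil-groups of different degrees appears, in
characteristic zero, in \cite{CHWW}.

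Section 2 contains the cancellation statement. Section 3 deals with
$p$-bases and recalls how the perfect case follows from descent for
blow-ups. The theorem and its corollaries are in Section 4.

\vskip 3mm

\noindent
All rings are commutative $\fp$-algebras and $K$ is the non-connective
K-theory of \cite{TT}.

\subsection{Operations on Nil-groups}
We use the following standard properties of K-theory (see \cite{TT}).
It commutes with filtered colimits of rings and satisfies Nisnevich
descent. The ring $K_*(B)$ is graded commutative, and the class
$[u]\in K_1(B)$ of a unit satisfies $[u][u]=[u][-1]$. A finite locally
free homomorphism $f$ has a transfer $f_*$ which commutes with base
change and satisfies the projection formula. If $w\in B$ is not a zero
divisor, the boundary map of the localization sequence
$$\partial:K_{n+1}(B[1/w])\to K_n(B\mbox{ on }w)$$
is $K_*(B)$-linear up to sign, and for $a\in K_n(B)$ one has
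\begin{equation}
\label{bd}
\partial([w]a)=\pm\, i_*i^*a
\end{equation}
where $i$ is the closed embedding defined by $w$. Finally, the
restriction $K_n(B[t])\to K_n(B[t^{\pm1}])$ and the multiplication
$[t]:K_n(B)\to K_{n+1}(B[t^{\pm1}])$ are injective.

Let $N_n(B)$ be the kernel of the map $K_n(B[t])\to K_n(B)$ given by
$t\mapsto 0$. The $K_*(B)$-module $N_*(B)$ has the following
endomorphisms, which are natural in $B$:
\begin{description}
\item[$\sigma_b$] for $b\in B$, induced by $t\mapsto bt$;
\item[$V_m$] for $m\ge 1$, induced by $t\mapsto t^m$;
\item[$F_m$] for $m\ge 1$, the transfer along $t\mapsto t^m$.
\end{description}
They are $K_*(B)$-linear. One has $F_mF_l=F_{ml}$, and
$F_m\sigma_u=\sigma_{u^m}F_m$ for a unit $u$.

Let $W(B)=1+yB[[y]]$ be the ring of big Witt vectors. By \cite{St} and
\cite{W}, for $n\ge 1$ the group $N_n(B)$ is a $W(B)$-module on which
$1-by^m$ acts as $V_m\sigma_bF_m$. Moreover, for any $c\in N_n(B)$ there
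is an $M$ such that $c$ is annihilated by $1+y^MB[[y]]$ and $F_mc=0$ for
all $m\ge M$. The last property goes back to Farrell \cite{Fa}. We need
these facts only through the following lemma.
\begin{lemma}
\label{witt}
Let $n\in\zz$ and $c\in N_n(B)$. Then:
\begin{enumerate}
\item $F_mc=0$ for all sufficiently large $m$;
\item $c$ is annihilated by a power of $p$, and $[-1]c=0$;
\item if $F_mc=0$ for all $m\ge 2$ then
$\sigma_{a+b}c=\sigma_ac+\sigma_bc$ for all $a,b\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $[s]$ embeds $N_n(B)$ in $N_{n+1}(B[s^{\pm 1}])$ and
commutes with our operations, so we may assume that $n\ge 1$. Choose $M$
as above. Then the first assertion holds. Multiplication by $p^r$ is the
action of $(1-y)^{p^r}=1-y^{p^r}$, so $p^rc=0$ when $p^r\ge M$. The
class $[-1]$ is zero for $p=2$ and is annihilated by $2$ in general,
which gives the second assertion. For the third one write
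$$(1-ay)(1-by)=(1-(a+b)y)\cdot\prod_{2\le m<M}(1-b_my^m)\cdot h$$
with $h\in 1+y^MB[[y]]$ and apply both sides to $c$.
\end{proof}
Let us regard $K_*(B[t])$ as a subgroup of $K_*(B[t^{\pm1}])$ and put
$dc=[t]c$.
\begin{lemma}
\label{d}
The operation $d$ takes $N_n(B)$ to $N_{n+1}(B)$. On $N_*(B)$ one has
$$dd=0,\qquad dF_m=mF_md,\qquad \sigma_ud-d\sigma_u=[u]\sigma_u$$
for any $m\ge 1$ and any unit $u$ of $B$.
\end{lemma}
\begin{proof}
Let $i$ be the zero section and $c\in N_n(B)$. By (\ref{bd}) we have
$\partial(dc)=\pm i_*i^*c=0$, so $dc$ lies in $K_{n+1}(B[t])$. By Lemma
\ref{witt} we have $[t]dc=[t][-1]c=0$, and (\ref{bd}) now gives
$i_*i^*dc=0$. The map $i_*:K_*(B)\to K_*(B[t]\mbox{ on }t)$ is split by
the restriction of scalars to $B$. Hence $i^*dc=0$. This proves that
$dc\in N_{n+1}(B)$ and $ddc=0$. The projection formula gives
$[t]F_mc=F_m([t^m]c)=mF_mdc$. The last relation holds because $\sigma_u$
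is induced by an automorphism of $B[t^{\pm1}]$ which takes $[t]$ to
$[u]+[t]$.
\end{proof}
\begin{definition}
An element $c\in N_n(B)$ is called linear if $F_mc=0$ and $F_mdc=0$ for
all $m\ge 2$.
\end{definition}
Linear elements are preserved by ring homomorphisms and by
multiplication by $[u]$ for a unit $u$. They are also preserved by
$\sigma_u$, since $F_m\sigma_u=\sigma_{u^m}F_m$ and
$d\sigma_u=\sigma_ud-[u]\sigma_u$.
\begin{lemma}
\label{exists}
If $N_*(B)\ne 0$ then it contains a non-zero linear element.
\end{lemma}
\begin{proof}
For $c\ne 0$ let $\bar{c}=F_mc$ where $m$ is the largest integer such
that $F_mc\ne 0$. Then $\bar{c}$ is non-zero and is annihilated by $F_l$
for all $l\ge 2$. If $dc=0$ then $d\bar{c}=mF_mdc=0$ and $\bar{c}$ is
linear. Since $dd=0$, a non-zero $c$ with $dc=0$ exists.
\end{proof}
The next lemma is the analog of the relation $d(u+v)=du+dv$ between
differential forms.
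\begin{lemma}
\label{add}
Let $c$ be linear and let $u$, $v$ and $u+v$ be units. Then
$$[u+v]\sigma_{u+v}c=[u]\sigma_uc+[v]\sigma_vc.$$
\end{lemma}
\begin{proof}
By Lemma \ref{d} we have $[u]\sigma_uc=\sigma_u(dc)-d(\sigma_uc)$. The
right hand side is additive in $u$ by Lemma \ref{witt}(3) applied to
$dc$ and to $c$.
\end{proof}
\begin{lemma}
\label{res}
Let $L=B((w_1))\cdots((w_e))$. There are homomorphisms
$$\res:N_{n+e}(L)\to N_n(B)$$
which are $K_*(B)$-linear up to sign and such that
$$\res([w_1]\cdots[w_e]a)=\pm\, a|_{w=0}$$
for any $a\in N_n(B[[w_1,\dots,w_e]])$.
\end{lemma}
\begin{proof}
Let first $e=1$. For any ring $C$, the perfect complexes over $C[[w]]$
supported on $w=0$ form the thick subcategory generated by $C$. They are
therefore perfect over $C$. Composing $\partial$ with the restriction of
scalars we get a map $K_{n+1}(C((w)))\to K_n(C)$. It is natural in $C$
and $K_*(C)$-linear up to sign, and by (\ref{bd}) it takes $[w]a$ to
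$\pm a|_{w=0}$ for $a\in K_n(C[[w]])$. We take $C=B[t]$ and compose with
the map induced by $B((w))[t]\to B[t]((w))$. By naturality for
$B[t]\to B$ the result takes $N_{n+1}(B((w)))$ to $N_n(B)$.

In general put $L_0=B$ and $L_i=L_{i-1}((w_i))$, and compose the maps
$N_{*+1}(L_i)\to N_*(L_{i-1})$. The formula follows by induction because
$B[[w_1,\dots,w_i]]$ maps to $L_{i-1}[[w_i]]$, compatibly with setting
$w_i=0$.
\end{proof}
\begin{definition}
Let $x_1,\dots,x_e$ be elements of $A$. A Taylor map for these elements
is a ring homomorphism $\theta:A\to A[[w_1,\dots,w_e]]$ such that
$\theta(a)|_{w=0}=a$ for all $a$ and $\theta(x_i)=x_i+w_i$.
\end{definition}
\begin{proposition}
\label{cancel}
Let $x_1,\dots,x_e$ be units of $A$ which admit a Taylor map. If the
product $[x_1]\cdots[x_e]$ annihilates $N_*(A)$ then $N_*(A)=0$.
\end{proposition}
\begin{proof}
Suppose that $N_*(A)\ne 0$ and choose a non-zero linear element $c_0$.
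Let $I\subset\{1,\dots,e\}$ be a maximal subset such that
$c=\prod_{i\in I}[x_i]\cdot c_0$ is not zero. Then $c$ is linear and
$[x_i]c=0$ for all $i$. For $i\notin I$ this holds by maximality, and
for $i\in I$ it holds because $[x_i][x_i]=[x_i][-1]$ acts as zero.

Let $L=A((w_1))\cdots((w_e))$, with $A$ embedded as the constant series.
The elements $x_i$, $w_i$ and $x_i+w_i$ are units of $L$. Let $S$ be the
set of linear elements of $N_*(L)$ which are annihilated by all the
classes $[x_i+w_i]$. For any unit $u$ of $L$ it is stable under
$\sigma_u$ and under multiplication by $[u]$. It contains the image $c'$
of $\theta(c)$, since $[x_i+w_i]\theta(c)=\theta([x_i]c)=0$.

Let $b\in S$. Lemma \ref{add}, applied to the element $\sigma_{1/w_i}b$
and the units $x_i$ and $w_i$, gives
$$0=[x_i+w_i]\sigma_{(x_i+w_i)/w_i}b=[x_i]\sigma_{x_i/w_i}b+[w_i]b.$$
Thus $[w_i]b=-[x_i]\sigma_{x_i/w_i}b$, and $\sigma_{x_i/w_i}b$ is again
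in $S$. Using this once for each $i$ we get
$$[w_1]\cdots[w_e]c'=\pm[x_1]\cdots[x_e]\sigma_uc',\qquad
u=\frac{x_1\cdots x_e}{w_1\cdots w_e}.$$
We now apply the map of Lemma \ref{res}. The left hand side goes to
$\pm c$, because $\theta$ is the identity modulo $w$. The classes
$[x_i]$ come from $K_1(A)$, so the right hand side goes to
$\pm[x_1]\cdots[x_e]\,\res(\sigma_uc')$. This is zero by assumption,
which contradicts $c\ne 0$.
\end{proof}

\subsection{Rings with a $p$-basis}
We write $\Fr:A\to A$ for the map $a\mapsto a^p$ and $\Fr_*A$ for $A$
considered as a module over itself by means of $\Fr$.
\begin{definition}
A sequence $x_1,\dots,x_e$ in $A$ is a $p$-basis if the monomials
$x^{\alpha}$, $0\le\alpha_i<p$, form a basis of $\Fr_*A$. In other words
any $a\in A$ can be written in a unique way as
$$a=\sum_{\alpha}\lambda_{\alpha}(a)^px^{\alpha}.$$
\end{definition}
A ring with a $p$-basis is reduced. A $p$-basis of $A$ is a $p$-basis of
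any localization of $A$, and together with $t$ it forms a $p$-basis of
$A[t]$. For $q=p^r$ the monomials with $0\le\alpha_i<q$ form a basis of
$\Fr^r_*A$. Hence $\Fr^r:A\to A$ is isomorphic, as an $A$-algebra, to
\begin{equation}
\label{roots}
A\to A[y_1,\dots,y_e]/(y_1^q-x_1,\dots,y_e^q-x_e).
\end{equation}
The next two lemmas are standard for Noetherian rings. We give the
proofs to show that this hypothesis is not needed.
\begin{lemma}
\label{taylor}
A $p$-basis admits a Taylor map.
\end{lemma}
\begin{proof}
By (\ref{roots}) the ring $A$ is generated over its subring $A^q$ by the
elements $x_i$, and the only relations are those which prescribe
$x_i^q$. Hence there is a unique $A^q$-algebra homomorphism
$\theta_q:A\to A[w_1,\dots,w_e]/(w_1^q,\dots,w_e^q)$ with
$\theta_q(x_i)=x_i+w_i$. It is the identity modulo $w$. It follows that
$\theta_{pq}(a^q)=\theta_{pq}(a)^q$ is congruent to $a^q$ modulo
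$(w_1^q,\dots,w_e^q)$. By uniqueness $\theta_{pq}$ reduces to
$\theta_q$, and we take the limit.
\end{proof}
\begin{lemma}
\label{local}
If $\Fr_*A$ is a finitely generated projective module then
${\rm Spec}\,A$ is covered by open subsets ${\rm Spec}\,A[1/s]$ such
that $A[1/s]$ has a $p$-basis which consists of units.
\end{lemma}
\begin{proof}
The formation of $\Fr_*A$ commutes with localization, and a basis of a
finitely generated projective module at a prime is a basis in its
neighborhood. We may therefore assume that $A$ is local, with maximal
ideal $\mm$ and residue field $\kappa$. For $q=p^r$ let $\mm^{[q]}$ be
the ideal generated by the $q$-th powers of the elements of $\mm$. The
ring $A/\mm^{[q]}=\Fr^r_*A\otimes_A\kappa$ is a finite $\kappa$-algebra.
Hence $[\kappa:\kappa^p]$ and $\dim_{\kappa}\mm/\mm^2$ are finite, and
the ideals $\mm^{[q]}$ define the $\mm$-adic topology. It follows that
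the completion $\hat{A}$ is a Noetherian local ring with the same
residue field and cotangent space, and that
$$\Fr_*\hat{A}=\lim_q\Fr_*(A/\mm^{[pq]})=\Fr_*A\otimes_A\hat{A}.$$
This module is free, so $\hat{A}$ is regular by Kunz's theorem
\cite{Ku}.

Choose $u_1,\dots,u_f\in A$ which lift a $p$-basis of $\kappa$ and
$v_1,\dots,v_g\in\mm$ which lift a basis of $\mm/\mm^2$. By Cohen's
theorem $\hat{A}=\kappa[[v_1,\dots,v_g]]$ for a coefficient field which
contains the $u_i$. Thus the units $u_i$ and $1+v_j$ form a $p$-basis of
$\hat{A}$. The corresponding monomials form a basis of
$\Fr_*A\otimes_A\kappa$, and therefore of the free module $\Fr_*A$.
\end{proof}
The following result and its proof are due to Antieau, Mathew and Morrow
\cite{AMM}.
\begin{proposition}
\label{perfect}
If $R$ is perfect then $N_*(R)=0$.
\end{proposition}
\begin{proof}
For a separated scheme $X$ of finite type over $\fp$ let $X_{\pf}$ be
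its perfection, and let $G(X)$ be the fiber of
$$K(X_{\pf}\times\af^1)/p\to K(X_{\pf})/p.$$
A perfect ring is a filtered colimit of perfections of finitely
generated rings, and the groups $N_n$ are $p$-primary torsion. It is
therefore enough to show that $G=0$.

The functor $G$ takes Nisnevich squares to homotopy pull-back squares.
Let us check the same for abstract blow-up squares, treating separately
$TC$ and the fiber $K^{\rm inf}$ of the trace $K\to TC$. The functor
$K^{\rm inf}$ takes abstract blow-up squares to homotopy pull-back
squares \cite{LT}. Since $K^{\rm inf}/p$ commutes with filtered colimits
of rings \cite{CMM}, this property passes to
$X\mapsto K^{\rm inf}(X_{\pf}\times\af^m)/p$. For a perfect ring $R$ one
has
$$THH_n(R[t_1,\dots,t_m])=R\otimes_{\fp}THH_n(\fp[t_1,\dots,t_m]).$$
Thus $THH(X_{\pf}\times\af^m)$ has a natural complete filtration whose
quotients are shifted direct sums of copies of $R\Gamma(X_{\pf},\oo)$.
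The latter functor takes abstract blow-up squares to homotopy pull-back
squares \cite[\S 4]{BS}. Hence so do $THH$ and $TC$.

The cd-structure formed by the squares of these two kinds is complete,
regular and bounded \cite{V2}. By \cite{V1} it follows that $G=0$
provided that the cdh-sheaves associated with the presheaves $\pi_nG$
vanish. This can be checked on henselian valuation rings $V$ \cite{GK}.
The perfection of $V$ is a valuation ring, and valuation rings are
K-regular \cite{KM}, \cite{KST}. So all the stalks are zero.
\end{proof}
\begin{proposition}
\label{kill}
Let $x_1,\dots,x_e$ be a $p$-basis of $A$ which consists of units. Then
$[x_1]\cdots[x_e]$ annihilates $N_*(A)$.
\end{proposition}
\begin{proof}
Let $c\in N_n(A)$. The colimit of $A$ along $\Fr$ is perfect. By
Proposition \ref{perfect} there is a $q=p^r$ such that $f^*c=0$, where
$f$ is the homomorphism (\ref{roots}) extended by $t\mapsto t$.

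For a unit $x$ of a ring $B$, multiplication by $y$ on $B[y]/(y^q-x)$ is
given by a monomial matrix whose class in $K_1(B)$ is
$[(-1)^{q-1}x]=[x]$. Adjoining the $y_i$ one at a time and using the
projection formula we find that
$f_*([y_1]\cdots[y_e])=[x_1]\cdots[x_e]$. Therefore
$$[x_1]\cdots[x_e]\,c=f_*([y_1]\cdots[y_e]\,f^*c)=0.$$
\end{proof}
For a fixed $e$, rings with a chosen $p$-basis $x_1,\dots,x_e$ form an
equational class. Indeed, they are the $\fp$-algebras with constants
$x_i$ and unary operations $\lambda_{\alpha}$ such that
\begin{equation}
\label{eqs}
a=\sum_{\alpha}\lambda_{\alpha}(a)^px^{\alpha},\qquad
\lambda_{\alpha}\Big(\sum_{\beta}b_{\beta}^px^{\beta}\Big)=b_{\alpha}.
\end{equation}
In particular this class is closed under limits, and its objects can be
defined by generators and relations. The latter construction is a form
of Kato's relative perfection \cite{Ka}.
\begin{example}\rm
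\label{ex}
A ring with a $p$-basis need not be a filtered colimit of regular rings,
or of smooth algebras over perfect rings. Let $k$ be an algebraic
closure of $\fp$. The ring $\prod_{g\in k[x]}k[x]$ has the $p$-basis $x$
and the tautological element $a=(g)$. For $q=p^r$ write
$a=\sum_{i<q}a_{q,i}^qx^i$ and let $C$ be the union of the increasing
sequence of subrings $\fp[x,a_{q,0},\dots,a_{q,q-1}]$. Then $C=C^p[x]$,
so $x$ is a $p$-basis of $C$. As $g$ varies, the components of
$(a_{q,i})_{i<q}$ run through all $q$-tuples of polynomials.
Interpolation at one point shows that $x$ and the $a_{q,i}$ are
algebraically independent, so $C$ is a domain. An element of
$\bigcap_qC^q$ has constant components, and interpolation at two points
shows that it lies in $\fp$.

Let $A=C\times_{\fp[x]}C$, where $C\to\fp[x]$ is the component $g=0$.
Then $x$ is a $p$-basis of $A$. The elements $(a,0)$ and $(0,a)$ show
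that the local ring of $A$ at the kernel of $A\to\fp[x]$ is not a
domain. Hence $A$ is not a filtered colimit of regular rings. Any
homomorphism from a perfect ring to $A$ lands in $\bigcap_qA^q=\fp$.
Thus if $A$ were a filtered colimit of smooth algebras over perfect
rings, it would be a filtered colimit of smooth $\fp$-algebras.
\end{example}

\subsection{The invariance theorem}
\begin{theorem}
\label{main}
Let $A$ be an $\fp$-algebra such that $\Fr_*A$ is a finitely generated
projective $A$-module. Then the maps
$$K_n(A)\to K_n(A[t_1,\dots,t_m])$$
are bijective for all $n\in\zz$ and $m\ge 0$.
\end{theorem}
\begin{proof}
The hypothesis passes from $A$ to $A[t]$, so it is enough to show that
$N_*(A)=0$. If $A$ has a $p$-basis which consists of units, this follows
from Proposition \ref{cancel}, whose assumptions hold by Lemma
\ref{taylor} and Proposition \ref{kill}. In general Lemma \ref{local}
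gives a finite covering of ${\rm Spec}\,A$ by principal open subsets
with such a $p$-basis. Their intersections have the same property. The
groups $N_*$ vanish on all these open subsets, and therefore on
${\rm Spec}\,A$ by Zariski descent.
\end{proof}
\begin{cor}
Let $(A_i)_{i\in I}$ be a family of regular Noetherian rings whose
Frobenius maps are finite of degree at most $p^e$. Then $\prod_iA_i$ is
K-regular. For a perfect ring $R$ the ring $R[[x_1,\dots,x_e]]$ is
K-regular.
\end{cor}
\begin{proof}
The module $\Fr_*A_i$ is projective by \cite{Ku}. Its rank at a prime of
height $h$ is at least $p^h$, so $\dim A_i\le e$. By Forster's theorem
\cite{Fo} it is generated by $p^e+e$ elements, and thus it is a direct
summand of $A_i^{p^e+e}$. Taking the product we see that $\prod_iA_i$
satisfies the hypothesis of the theorem. In the second case
$x_1,\dots,x_e$ is a $p$-basis.
\end{proof}
\begin{cor}
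Let $K$ be a complete non-archimedean field of characteristic $p$ with
$[K:K^p]<\infty$. Let $X$ be a connected smooth rigid Stein space over
$K$, or an admissible open subset of an affine space over $K$. Then
$\oo(X)$ is K-regular. In particular any finitely generated projective
module over $\oo(X)[t_1,\dots,t_m]$ is stably extended from $\oo(X)$.
\end{cor}
\begin{proof}
On the analytic affine space $\af^N$ the sheaf $\Fr_*\oo$ is free. A
basis is given by the monomials in the coordinates and in a $p$-basis of
$K$. This settles the case of an open subset. A connected smooth Stein
space admits a closed embedding into some $\af^N$ \cite{Lu}, and the
same monomials define a surjection $\oo_X^M\to\Fr_*\oo_X$. The target is
coherent, and it is locally free by \cite{Ku}. Coherent sheaves on $X$
have no higher cohomology \cite{Ki}, so the surjection splits. Hence
$\Fr_*\oo(X)$ is a direct summand of $\oo(X)^M$.
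\end{proof}
Below $t$ stands for $t_1,\dots,t_m$, and the degree of a matrix is the
largest degree of its entries.
\begin{cor}
For any $p,e,m,r,d$ there is an integer $C$ such that the following
holds for every ring $A$ with a $p$-basis of $e$ elements.
\begin{enumerate}
\item Let $g\in GL_r(A[t])$ be such that $g(0)=1$ and both $g$ and
$g^{-1}$ have degree at most $d$ in $t$. Then $g\oplus 1_C$ is a product
of at most $C$ elementary matrices of degree at most $C$ in $t$.
\item Let $\epsilon\in M_r(A[t])$ be an idempotent of degree at most $d$
in $t$. Then for some $s\le C$ there is an invertible matrix $h$ such
that
$$h(\epsilon\oplus 1_s\oplus 0_s)h^{-1}=\epsilon(0)\oplus 1_s\oplus 0_s$$
and both $h$ and $h^{-1}$ have degree at most $C$ in $t$.
\item Suppose that $A=k[x_1,\dots,x_e]$ for a perfect field $k$, and
that $g^{\pm1}$ (resp. $\epsilon$) has degree at most $D\ge 1$ in $x$.
Then the elementary matrices (resp. $h^{\pm1}$) can be taken of degree
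at most $CD$ in $x$.
\end{enumerate}
\end{cor}
\begin{proof}
Consider the algebra $U$ of the equational class (\ref{eqs}) generated
by the coefficients of two $r\times r$ matrices $G$ and $G'$ of degree
at most $d$ in $t$, subject to the relations $GG'=1$ and $G(0)=1$. It
has a $p$-basis, so by Theorem \ref{main} the class of $G$ in
$K_1(U[t])$ is zero. Thus $G\oplus 1_s$ is a product of elementary
matrices over $U[t]$ for some $s$. Fix one such factorization. For any
$A$ and $g$ as in the first assertion there is a homomorphism $U\to A$
which commutes with the operations $\lambda_{\alpha}$ and takes $G$ to
$g$. The image of our factorization is the required one.

For the second assertion use the algebra generated by the coefficients
of an idempotent matrix $E$ of degree at most $d$. The theorem shows
that $E$ and $E(0)$ have the same class in $K_0$. Hence
$E\oplus 1_s\oplus 0_s$ and $E(0)\oplus 1_s\oplus 0_s$ are conjugate for
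a large $s$, and we specialize a conjugating matrix.

In both cases only finitely many elements of the universal algebra are
involved. Each of them is obtained from the generators and the $x_i$ by
a fixed finite sequence of additions, multiplications and operations
$\lambda_{\alpha}$. In $k[x_1,\dots,x_e]$ one has
$\deg\lambda_{\alpha}(a)\le\deg a$. Therefore the value of such an
expression on polynomials of degree at most $D$ has degree at most a
constant multiple of $D$. This proves the third assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMM} B. Antieau, A. Mathew and M. Morrow. The K-theory of
perfectoid rings. {\em Doc. Math.} 27, 2022.
\bibitem{Ao} K. Aoki. K-theory of rings of continuous functions.
Preprint, 2024.
\bibitem{BS} B. Bhatt and P. Scholze. Projectivity of the Witt vector
affine Grassmannian. {\em Invent. Math.} 209, 2017.
\bibitem{CC} L. Caniglia, G. Corti\~nas, S. Dan\'on, J. Heintz, T. Krick
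and P. Solern\'o. Algorithmic aspects of Suslin's proof of Serre's
conjecture. {\em Comput. Complexity} 3, 1993.
\bibitem{CMM} D. Clausen, A. Mathew and M. Morrow. K-theory and
topological cyclic homology of henselian pairs. {\em J. Amer. Math.
Soc.} 34, 2021.
\bibitem{CHWW} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel.
Bass' NK groups and cdh-fibrant Hochschild homology. {\em Invent. Math.}
181, 2010.
\bibitem{CT} G. Corti\~nas and A. Thom. Algebraic geometry of
topological spaces I. {\em Acta Math.} 209, 2012.
\bibitem{Fa} F. T. Farrell. The nonfiniteness of Nil. {\em Proc. Amer.
Math. Soc.} 65, 1977.
\bibitem{Fo} O. Forster. \"Uber die Anzahl der Erzeugenden eines Ideals
in einem Noetherschen Ring. {\em Math. Z.} 84, 1964.
\bibitem{GK} O. Gabber and S. Kelly. Points in algebraic geometry.
{\em J. Pure Appl. Algebra} 219, 2015.
\bibitem{Ka} K. Kato. Duality theories for the $p$-primary \'etale
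cohomology I. In {\em Algebraic and topological theories}, Kinokuniya,
1986.
\bibitem{KM} S. Kelly and M. Morrow. K-theory of valuation rings.
{\em Compos. Math.} 157, 2021.
\bibitem{KST} M. Kerz, F. Strunk and G. Tamme. Towards Vorst's
conjecture in positive characteristic. {\em Compos. Math.} 157, 2021.
\bibitem{Ki} R. Kiehl. Theorem A und Theorem B in der
nichtarchimedischen Funktionentheorie. {\em Invent. Math.} 2, 1967.
\bibitem{Ku} E. Kunz. Characterizations of regular local rings of
characteristic $p$. {\em Amer. J. Math.} 91, 1969.
\bibitem{LT} M. Land and G. Tamme. On the K-theory of pullbacks.
{\em Ann. of Math.} 190, 2019.
\bibitem{Lu} W. L\"utkebohmert. Steinsche R\"aume in der
nichtarchimedischen Funktionentheorie. {\em Schr. Math. Inst. Univ.
M\"unster}, 1973.
\bibitem{Q} D. Quillen. Higher algebraic K-theory I. In {\em Lecture
Notes in Math.} 341, Springer, 1973.
\bibitem{St} J. Stienstra. Operations in the higher K-theory of
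endomorphisms. In {\em Current trends in algebraic topology}, CMS Conf.
Proc. 2, 1982.
\bibitem{TT} R. Thomason and T. Trobaugh. Higher algebraic K-theory of
schemes and of derived categories. In {\em The Grothendieck Festschrift
III}, Birkh\"auser, 1990.
\bibitem{V1} V. Voevodsky. Homotopy theory of simplicial sheaves in
completely decomposable topologies. {\em J. Pure Appl. Algebra} 214,
2010.
\bibitem{V2} V. Voevodsky. Unstable motivic homotopy categories in
Nisnevich and cdh-topologies. {\em J. Pure Appl. Algebra} 214, 2010.
\bibitem{W} C. Weibel. Mayer-Vietoris sequences and module structures on
$NK_*$. In {\em Lecture Notes in Math.} 854, Springer, 1981.
\end{thebibliography}
\end{document}
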